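\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[paper=a4paper, margin=3.2cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}

\title[The ML-degree of covariance graph models]{The maximum likelihood degree of the Gaussian covariance graph models of paths, cycles and trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the maximum likelihood degree of the Gaussian model whose covariance matrix has the zero pattern of a path or of a cycle of any length. For trees, and more generally for cactus graphs, we determine it by a recursion of polynomial length.
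\end{abstract}

\maketitle

\section{Introduction}

Fitting a statistical model by maximum likelihood often amounts to solving polynomial equations. The number of their complex solutions for generic data is the maximum likelihood degree (ML-degree) of the model \cite{CHKS}. It bounds the number of local maxima of the likelihood, and it tells a numerical solver when all critical points have been found.

A \emph{linear covariance model} \cite{Anderson} consists of the centered Gaussian distributions whose covariance matrix $\Sigma$ lies in a given linear space $L$ of symmetric $n\times n$ matrices. For a sample covariance matrix $S$, its log-likelihood function is
$$\ell(\Sigma)=-\log\det\Sigma-\tr(S\Sigma^{-1}).$$
A graph $G$ with vertex set $[n]$ and edge set $E$ defines the space
$$L_G=\{\Sigma\in S^2(\CC^n):\ \Sigma_{uv}=0\text{ if }u\neq v\text{ and }uv\notin E\}.$$
This is the \emph{covariance graph model}, also called the bidirected graph model \cite{CW,CDR}. A missing edge means that two variables are independent. The zeros are imposed on $\Sigma$ and not on its inverse, so the optimization problem is not convex.

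\begin{Definition}[\cite{STZ}]
The ML-degree $\mld(G)$ is the number of critical points of $\ell$ among the invertible matrices of $L_G$, for generic $S\in S^2(\CC^n)$.
\end{Definition}

If $G$ has no induced path or cycle on four vertices, the model is equivalent to that of a directed acyclic graph and $\mld(G)=1$, see \cite{DR08}. The path $P_4$ reduces to the bivariate seemingly unrelated regressions model, where Drton and Richardson \cite{DR04} found five critical points and showed that the likelihood can be multimodal. Individual small graphs can be treated by computer \cite{STZ,M2}, and the ML-degree of a generic two-dimensional space $L$ was found in \cite{CMR}. To our knowledge, no formula was known for the paths $P_n$ or the cycles $C_n$ on $n$ vertices, the two families that begin with the minimal obstructions above. The path is the model of tridiagonal covariance matrices. We settle both cases.

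\begin{Theorem}\label{main}
Let $R=\sqrt{1-4t-4t^2}$ and $B=(1-R)/2=t+2t^2+4t^3+12t^4+\cdots$.
\begin{enumerate}
\item[(a)] For paths,
$$\sum_{n\ge1}\mld(P_n)\,t^n=\frac{1-R}{3-R}.$$
\item[(b)] For every $n\geq3$,
$$\mld(C_n)=n\,[t^n]\left(\frac1{4R}+\frac B2+\frac14\log\frac{R^3(1-2t)(1+t)^2}{(1-B)^2(1+B)^4(1+t-B)^4}\right).$$
\item[(c)] Let $G$ be a cactus, that is, a connected graph in which every edge lies on at most one cycle. Then $\mld(G)$ can be computed with a number of arithmetic operations polynomial in $n$. For trees it is given by the recursion \eqref{tree}.
\end{enumerate}
\end{Theorem}

The first values are as follows.
$$\begin{array}{c|cccccc}
n&3&4&5&6&7&8\\ \hline
\mld(P_n)&1&5&17&61&233&917\\
\mld(C_n)&1&17&133&881&5325&30721
\end{array}$$
The dominant singularity of both series is $t=(\sqrt2-1)/2$. The two sequences therefore have orders of growth $n^{-3/2}(2+2\sqrt2)^n$ and $n^{1/2}(2+2\sqrt2)^n$.

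We write $S=YY^T$ and complete a square to remove the matrix inverse from the problem. What remains is a question about $n$ points on a quadric, with one hypersurface for each edge. For a tree these hypersurfaces are transverse. For a cycle, transversality fails only when all the points lie on a line, and we compute the contribution of this locus.

In Section~\ref{duality} we carry out the reduction to the quadric, which holds for every graph. Section~\ref{transversality} describes the failure of transversality and turns it into a deletion--contraction formula. In Section~\ref{counting} we solve this recursion, first for paths and then for cycles, and we prove Theorem~\ref{main}.

\section{From matrices to points on a quadric}\label{duality}

\textbf{Setting:} Let $N\geq\max(n,6)$ be even, and let $Q\subset\PP^{N-1}$ be the quadric $x\cdot x=0$. For a graph $G$ with vertex set $V$, put
$$W_G=\{x\in Q^V:\ x_u\cdot x_v\neq0\text{ for every edge }uv\}.$$
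Choose generic vectors $y_v\in\CC^N$. If $G$ is connected and has at least two vertices, put
$$w(G)=\chi\big(\{x\in W_G:\ y_v\cdot x_v\neq0\text{ for all }v\}\big),$$
where $\chi$ is the Euler characteristic. For a single vertex put $w=1$. We use throughout that $\chi$ is additive and can be computed fiber by fiber along a morphism of complex varieties.

\begin{Theorem}\label{dual}
For every graph $G=([n],E)$,
$$\mld(G)=\sum_{F\subset E}(-1)^{|E\setminus F|}\prod_{C}w(C),$$
where $C$ runs over the connected components of $([n],F)$.
\end{Theorem}

By induction on the number of edges, the theorem also shows that $w(G)$ does not depend on $N$.

Let $U\subset L_G$ be the set of invertible matrices, $d=n+|E|$ its dimension, and $\lambda(\Sigma)=\tr(S\Sigma^{-1})$. The first lemma is proved by the method of logarithmic forms from \cite{CHKS}; see \cite{DGS} for related results on Gaussian models.

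\begin{Lemma}\label{euler}
For generic $S$ we have $\mld(G)=(-1)^d\chi(U\setminus\{\lambda=1\})$.
\end{Lemma}

\begin{proof}
The pairs $(\Sigma,S)$ with $\Sigma$ critical for $S$ form an affine bundle over $U$, whose total space has the same dimension as $S^2(\CC^n)$. By generic smoothness, the critical scheme is finite and reduced for generic $S$. Differentiating along the scaling direction shows that it lies in $\{\lambda=n\}$. This hypersurface is isomorphic to $U'=\PP(U)\setminus\{\lambda=0\}$, and the critical scheme becomes the zero scheme on $U'$ of
$$\xi=\mathrm d\log\frac{\det K}{\tr(SK)^n},\qquad K=\Sigma^{-1}.$$

Take a smooth projective compactification $Z$ of $\PP(U)$, with simple normal crossing boundary $D$, on which $\Sigma\mapsto K$ extends to a morphism to $\PP(S^2(\CC^n))$. Inversion embeds $\PP(U)$ as a closed subvariety of the space of invertible matrices up to scale. Hence $\det K$ vanishes on all of $D$.

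Let $H\subset Z$ be the divisor $\tr(SK)=0$. By Bertini's theorem, $D+H$ has simple normal crossings. The form $\xi$ has positive residues along $D$ and residue $-n$ along $H$. As a section of $\Omega^1_Z(\log(D+H))$, it therefore has no zero on $D+H$. Its number of zeros is the top Chern number of this bundle, which is $(-1)^{d-1}\chi(U')$. Finally, $\chi(U)=0$ and $\{\lambda=1\}\cong U'$.
\end{proof}

Let $Y$ be the $n\times N$ matrix with rows $y_v$. It has rank $n$, and $S=YY^T$ is a generic symmetric matrix. Let $\mathcal V$ be the variety of $n\times N$ matrices $X$ whose rows satisfy $x_v\cdot x_v=0$ for all $v$ and $x_u\cdot x_v=0$ for all $uv\in E$. These are isotropic analogues of the orthogonal representations of \cite{LSS}. The next lemma is a version of the Cayley trick.

\begin{Lemma}\label{square}
We have $\chi(U\setminus\{\lambda=1\})=\chi(\{X\in\mathcal V:\ 2\tr(Y^TX)\neq1\})$.
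\end{Lemma}

\begin{proof}
We compute in two ways the Euler characteristic of
$$\{(\Sigma,X)\in L_G\times\CC^{n\times N}:\ 2\tr(Y^TX)-\tr(X^T\Sigma X)\neq1\}.$$

First fix $\Sigma$. If it is invertible, the substitution $X=\Sigma^{-1}Y+X'$ turns the condition into $\tr(X'^T\Sigma X')\ne\lambda-1$. The left side is a nondegenerate quadratic form in an even number of variables. Its zero set has $\chi=1$, and its other level sets have $\chi=0$. So the fiber has $\chi=1$ if $\lambda\neq1$, and $\chi=0$ otherwise. If $\Sigma k=0$ with $k\ne0$, choose $z$ with $k^TYz\neq0$. Translating $X$ by multiples of $kz^T$ changes our function linearly, so the fiber has a factor $\CC^*$ and $\chi=0$.

Now fix $X$. If $X\notin\mathcal V$, the fiber is the complement of an affine hyperplane in $L_G$, and $\chi=0$. If $X\in\mathcal V$, it is $L_G$ when $2\tr(Y^TX)\neq1$ and empty otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dual}]
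Apply inclusion--exclusion to the edge equations of $\mathcal V$ in Lemma~\ref{square}. The term of $F\subset E$ has sign $(-1)^{|F|}$ and imposes $x_u\cdot x_v\neq0$ for $uv\in F$. Stratify it by the set $I$ of nonzero rows, and project to $Q^I$. The fibers have the form
$$\Big\{c\in(\CC^*)^I:\ \sum_{v\in I}2c_v\,y_v\cdot x_v\neq1\Big\}.$$
Such a fiber has $\chi=(-1)^{|I|}$ if all $y_v\cdot x_v$ are nonzero, and $\chi=0$ otherwise.

Thus a component $C$ of $([n],F)$ with $k\geq2$ vertices contributes the factor $(-1)^kw(C)$. An isolated vertex may or may not belong to $I$. The affine quadric $Q\setminus y_v^\perp$ has $\chi=2$, so this vertex contributes $1-2=-1$. The term of $F$ is therefore $(-1)^{|F|+n}\prod_Cw(C)$, and Lemma~\ref{euler} finishes the proof.
\end{proof}

\section{Transversality}\label{transversality}

\textbf{Setting:} Let $c_*$ be MacPherson's transformation from constructible functions to homology \cite{Mac}. It is linear, it commutes with proper push-forward, and $c_*(\one_Z)=c(TZ)\cap[Z]$ for smooth projective $Z$.

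By a \emph{resolution} of $W_G$ we mean a morphism $p\colon Z\to Q^V$ from a smooth projective variety which is an isomorphism over $W_G$, and for which $D=Z\setminus W_G$ is a simple normal crossing divisor. By \cite{Aluffi99},
\begin{equation}\label{log}
c_*(\one_{W_G})=p_*\,c(TZ(-\log D)).
\end{equation}

Let $h$ be the hyperplane class of $Q$. The ring $A=\QQ[h]/(h^{N-1})$ is the part of $H^*(Q,\QQ)$ invariant under the orthogonal group $O(N)$. Put $\sigma=1+h$ and $s=1/\sigma$. For a power series $F$ in the classes $h_v$, $v\in V$, define
$$\br F_G=\int F\cap c_*(\one_{W_G}).$$
For a single vertex we omit the subscript. Since $c(TQ)=(1+h)^N/(1+2h)$,
\begin{equation}\label{omega}
\br f=\Res_{h=0}f(h)\,\omega(h)\,\mathrm dh,\qquad \omega(h)=\Big(\frac{1+h}h\Big)^N\frac{2h}{1+2h}.
\end{equation}
The pairing $\br{fg}$ on $A$ is nondegenerate. By Bertini's theorem, removing a generic hyperplane from the factor $v$ multiplies \eqref{log} by $s(h_v)$. Hence, for connected $G$ with at least two vertices,
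\begin{equation}\label{w}
w(G)=\Big\langle\prod_v s(h_v)\Big\rangle_G.
\end{equation}
We also allow the double edge $C_2$ and the loop $C_1$. Note that $W_{C_1}$ is empty.

\begin{Theorem}\label{delcon}
Let $e=uv$ be an edge of $G=C_k$, $k\geq2$. Let $\Lambda\subset Q^k$ consist of the tuples which lie on a line contained in $Q$, with cyclically consecutive points distinct. Then
$$\br{(1+h_u+h_v)F}_G=\br F_{G-e}-\br{F|_{h_u=h_v}}_{G/e}+(-1)^k\int F\cap c_*(\one_\Lambda).$$
If $G$ is a single edge, the same formula holds without the last term.
\end{Theorem}

Put $f=x_u\cdot x_v$. At a point $x$ with $f=0$, let $\psi(x)$ be the Euler characteristic of the intersection of $W_G$ with the Milnor fiber of $f$ at $x$. Put $\psi=0$ elsewhere. The following lemma is a form of Verdier specialization \cite{Verdier,PP}, which Aluffi \cite{Aluffi11} used to obtain deletion--contraction formulas for graph hypersurfaces.

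\begin{Lemma}\label{verdier}
We have $(h_u+h_v)\cap c_*(\one_{W_G})=c_*(\psi)$.
\end{Lemma}

\begin{proof}
On a resolution, write the divisor of $f$ as $\sum m_iD_i$. Let $D_i^\circ$ be the part of $D_i$ lying on no other component of $D$. The restriction of $TZ(-\log D)$ to $D_i$ is an extension of the logarithmic tangent bundle of $D_i$ by a trivial line bundle. So the left side equals $c_*p_*(\sum m_i\one_{D_i^\circ})$. By A'Campo's formula \cite{AC}, $p_*(\sum m_i\one_{D_i^\circ})=\psi$.
\end{proof}

\begin{Lemma}\label{local}
For $G=C_k$ we have
$$\one_{W_G}+\psi=\one_{W_{G-e}}-\one_{W_{G/e}}+(-1)^k\one_\Lambda,$$
where $W_{G/e}=W_{G-e}\cap\{x_u=x_v\}$. For a single edge the last term is omitted.
\end{Lemma}

\begin{proof}
This is clear where $f\neq0$, so fix a point with $f=0$. The complement of a suitable tangent hyperplane section of $Q$ is a chart $\CC^{N-2}$ containing all the points $x_i$. In this chart, the product of two points is a constant multiple of the square of their difference. The lines of $Q$ become the affine lines with isotropic direction.

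For a single edge, $f=d^2$ with $d\in\CC^{N-2}$. If $d\neq0$, then $f$ is a submersion and $\psi=1$. If $d=0$, the Milnor fiber is homotopic to a sphere of odd dimension and $\psi=0$.

For a cycle, let $d_1,\dots,d_k$ be the differences along its edges. Thus $\sum d_i=0$, and we may take $f=d_k^2$. We will use the following product rule. If locally $W_G=W'\times W''$ and $f$ depends only on the first factor, then $\psi=\psi'\cdot\one_{W''}$. There are three cases.

\emph{Case 1: some $d_j^2\neq0$.} The condition on this edge is void nearby, and the other $d_i$ are independent coordinates. By the product rule, $\psi=1$ if $d_k\ne0$ and $d_i^2\neq0$ for all $i<k$. Otherwise $\psi=0$.

\emph{Case 2: all $d_i^2=0$, and two vectors $d_j,d_l$ are linearly independent.} We may assume $j\neq k$. The functions $d_j^2$, $d_l^2$ and the entries of the remaining $d_i$ are part of a local coordinate system. The factor $\{d_j^2\neq0\}$ gives $\psi=0$.

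\emph{Case 3: $d_i=c_i\nu$ for all $i$, with $\nu\neq0$ isotropic.} Choose linear coordinates $d_i=(p_i,p_i',r_i)$, with $r_i\in\CC^{N-4}$, such that $d_i^2=p_ip_i'+r_i^2$ and our point is $p=c$, $p'=0$, $r=0$. As $N$ is even, there is a circle in $SO(N-4)$ fixing only the origin. It acts on the Milnor fiber and preserves $W_G$. We may therefore compute $\psi$ on the fixed locus $r=0$, where
$$\sum p_i=\sum p_i'=0,\qquad p_ip_i'\neq0,\qquad f=p_kp_k'.$$

Suppose $c_k\neq0$. After replacing $p'$ by $p_kp'$, we have $f=p_k'$. The set
$$\{p_1',\dots,p_{k-1}'\neq0,\ \ p_1'+\dots+p_{k-1}'=-\varepsilon\}$$
has $\chi=(-1)^k$. By the product rule, $\psi=(-1)^k$ if all $c_i$ are nonzero, and $\psi=0$ otherwise.

Suppose $c_k=0$. If $c\neq0$, eliminate one $p_l$ with $c_l\neq0$ by means of $\sum p_i=0$. Let a circle act with weight $1$ on those $p_i$ for which $c_i=0$, and with weight $-1$ on $p'$. This action preserves $f$ and is free on the Milnor fiber, so $\psi=0$.

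In each case $\psi$ has the asserted value.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{delcon}]
Apply $c_*$ to Lemma~\ref{local} and use Lemma~\ref{verdier}.
\end{proof}

At a cut vertex there is no correction, because $Q$ is homogeneous.

\begin{Lemma}\label{glue}
Let $G$ be the union of two graphs $G_1,G_2$ having exactly one vertex $r$ in common. Let $F_i$ be a power series in the variables of $G_i$. Define $\mu\in A$ by $\br{g\mu}=\br{g(h_r)F_2}_{G_2}$ for all $g\in A$. Then $\br{F_1F_2}_G=\br{F_1\,\mu(h_r)}_{G_1}$.
\end{Lemma}

\begin{proof}
Take $O(N)$-equivariant resolutions $Z_i$ of $W_{G_i}$, which exist by functorial resolution of singularities. Let $\gamma_i$ be the total Chern classes of their logarithmic tangent bundles. As $O(N)$ is transitive on $Q$, the map $x_r\colon Z_2\to Q$ is smooth on every stratum. Hence $Z_1\times_QZ_2$ is a resolution of $W_G$, with logarithmic Chern class $\gamma_1\gamma_2/c(TQ)$. The class $(x_r)_*(F_2\gamma_2)/c(TQ)$ is invariant, so it lies in $A$ and equals $\mu$. Pushing forward to $Z_1$ gives the claim.
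\end{proof}

\section{Counting}\label{counting}

Define operators $T$ and $P$ on $A$ by
$$\br{g\,Tf}=\br{g(h_1)f(h_2)}_{P_2},\qquad Pf=\br f\cdot1.$$
Elements of $A$ also act on $A$ by multiplication. By Lemma~\ref{glue},
\begin{equation}\label{pathword}
\br{f_1(h_1)\cdots f_k(h_k)}_{P_k}=\br{f_1Tf_2\cdots Tf_k}.
\end{equation}

\begin{Lemma}\label{relations}
We have $T1=1$, $PT=P$, $T^2=1$ and $T+hT+Th+1=P$.
\end{Lemma}

\begin{proof}
The first two relations hold because $Q\setminus x^\perp\cong\CC^{N-2}$ has $\chi=1$. If $x'\neq x$, then $x'^\perp$ meets this affine space in a cone or a hyperplane, whose complement has $\chi=0$. So forgetting the middle vertex pushes $\one_{W_{P_3}}$ forward to the indicator function of the diagonal. By \eqref{pathword}, this gives $T^2=1$. The last relation is Theorem~\ref{delcon} for a single edge.
\end{proof}

Relations of this shape occur in Nazarov's affine Brauer algebra \cite{Naz}. From now on we put
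$$M=Ts,\qquad q=t+t^2,\qquad \bar B=1-B.$$
Then $B\bar B=q$, $\bar B-B=R$ and $(t+B)(t+\bar B)=2q$.

\subsection{The paths}

Let
$$D_j=\frac{\bar B^j(t+\bar B)-B^j(t+B)}R.$$
These are polynomials in $t$, since $D_0=1$, $D_1=1+t$ and $D_{j+1}=D_j-qD_{j-1}$.

\begin{Proposition}\label{resolvent}
We have
$$\br{(1-tM)^{-1}1}=\br1+1+t-\frac{D_{N+1}}{D_N},\qquad \det(1-tM)=\frac{D_N}{1+t}.$$
In particular, $\sum_{k\geq1}w(P_k)t^k=B$.
\end{Proposition}

\begin{proof}
Lemma~\ref{relations} gives $M^{-1}=\sigma T$ and
$$M^{-2}+M^{-1}=\sigma-\sigma^2+\sigma P.$$
Take $t\neq0$ small, and put $v=(1-tM)^{-1}1$ and $\beta=1+t+\br{1-v}$. Apply the displayed identity to $v$ and use $M^{-1}v=\sigma+tv$. We obtain $(\sigma-\sigma^2-q)v=\sigma(\beta-\sigma)$, that is,
$$1-v=\frac{B(B-\beta)}{R(\sigma-B)}-\frac{\bar B(\bar B-\beta)}{R(\sigma-\bar B)}.$$

Let $\theta=(B/\bar B)^N$. The residue theorem applied to \eqref{omega} gives
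$$\Big\langle\frac1{\sigma-B}\Big\rangle=\frac{2\bar B(1-\theta)}R,\qquad \Big\langle\frac1{\sigma-\bar B}\Big\rangle=-\frac{2B(1-\theta^{-1})}R.$$
Therefore
$$\beta=1+t+\frac{2q}{R^2}\Big((B-\beta)(1-\theta)+(\bar B-\beta)(1-\theta^{-1})\Big).$$
This linear equation determines $\beta$ for small $t$. Using $(t+B)(t+\bar B)=2q$, one checks that its solution is
$$\beta=\frac{\bar B-B\eta}{1-\eta}=\frac{D_{N+1}}{D_N},\qquad\text{where }\eta=\theta\,\frac{t+B}{t+\bar B}.$$

The polynomials $E_j=D_j/(1+t)$, $j\geq1$, satisfy the same recursion as the $D_j$. We have $E_1=1$, $E_j(0)=1$, and $E_j(-1)=2$ for $j\geq2$. Hence consecutive ones are coprime. As $N$ is even, the leading term of $D_N$ is $(-1)^{N/2}t^N$. Thus the reduced denominator of $\br v$ is $E_N$, of degree $N-1=\dim A$. It divides $\det(1-tM)$, so the two polynomials are equal.

Finally, $\br{M1}=\br s=2$, and $\br{M^k1}=w(P_k)$ for $2\leq k\leq N$ by \eqref{w} and \eqref{pathword}. Since $1-\beta\equiv B$ modulo $t^{N+1}$, the last claim follows by letting $N$ grow.
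\end{proof}

\subsection{The collinear configurations}

Let $\mathcal L$ be the variety of lines on $Q$, and let $\pi\colon\mathcal F\to\mathcal L$ be the universal line. Let $a,b$ be the Chern roots of the dual tautological bundle on $\mathcal L$, with $a=h$ on $\mathcal F$. Then $H^*(\mathcal F)$ is free of rank two over $H^*(\mathcal L)$. The relative tangent bundle has total Chern class $1+a-b$, and $\pi_*$ is the divided difference in $a,b$.

Consider the operator
$$T_0=1-\pi^*\pi_*(1+a-b)=-\iota-\pi^*\pi_*,$$
where $\iota$ exchanges $a$ and $b$. Up to signs, it is the Demazure--Lusztig type operator of \cite{AM}. A direct calculation gives
\begin{equation}\label{T0}
T_0^2=1,\qquad T_0+hT_0+T_0h+1=(1+a+b)T_0.
\end{equation}
For $f_1,\dots,f_k\in A$, put $\tau(f_1,\dots,f_k)=\br{f_1(h_1)\cdots f_k(h_k)}_{C_k}$ and
$$\Phi(f_1,\dots,f_k)=\tr(Tf_1\cdots Tf_k)+\int_{\mathcal L}c(T\mathcal L)\left(\frac{\tr(T_0f_1\cdots T_0f_k)}{1+a+b}+\pi_*\frac{f_1\cdots f_k}{2\sigma}\right).$$
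The first trace is taken on $A$, and the second over $H^*(\mathcal L)$.

\begin{Proposition}\label{trace}
For every $k\geq1$,
$$\tau(f_1,\dots,f_k)=\Phi(f_1,\dots,f_k)+(-1)^k\,\Phi(1)\,f_1(0)\cdots f_k(0).$$
\end{Proposition}

\begin{proof}
The set $\Lambda$ is the injective image of the complement of $k$ diagonals in the $k$-fold fiber product of $\mathcal F$ over $\mathcal L$. We expand $\one_\Lambda$ by inclusion--exclusion. Each term is smooth, and a block $I$ of identified points contributes the factor $\pi_*((1+a-b)\prod_{i\in I}f_i)$.

Expanding $\tr(T_0f_1\cdots T_0f_k)$ gives the same terms, multiplied by $(-1)^k$, with one exception. When all $k$ diagonals are imposed, the trace gives $\pi_*((a-b)f_1\cdots f_k)$. Hence, for $F=\prod f_i(h_i)$, the last term in Theorem~\ref{delcon} equals
$$\int_{\mathcal L}c(T\mathcal L)\Big(\tr(T_0f_1\cdots T_0f_k)+\pi_*(f_1\cdots f_k)\Big).$$
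By Lemma~\ref{relations}, \eqref{pathword} and \eqref{T0}, the functional $\Phi$ therefore satisfies the same deletion--contraction formula as $\tau$.

Regard $\delta=\tau-\Phi$ as a linear function $\delta_k$ on $A^{\otimes k}$ for each $k$. We have shown that
\begin{equation}\label{hom}
\delta_k\big((1+h_1+h_2)F\big)=-\delta_{k-1}\big(F|_{h_1=h_2}\big)\qquad(k\geq2).
\end{equation}
Applying this twice gives $\delta(f,1,1)=\delta(f/(1+2h)^2)$.

On the other hand, $\Phi(f,1,1)=\Phi(f)$ because $T^2=T_0^2=1$. Also $\tau(f,1,1)=0=\tau(f)$. Indeed, as in Lemma~\ref{relations}, forgetting a vertex of the triangle gives a function supported where the other two points coincide, and the third edge excludes this.

So $\delta_1$ vanishes on the ideal generated by $1-(1+2h)^{-2}$, which is $(h)$. This means that $\delta(f)=-\Phi(1)f(0)$. The proposition now follows from \eqref{hom} by induction.
\end{proof}

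\subsection{The cycles}

We now take all $f_i=s$. Put $w(C_1)=0$ and $w(C_2)=w(P_2)$, so that $w(C_n)=\tau(s,\dots,s)$ for all $n\geq1$.

\begin{Proposition}\label{cycle}
We have
$$\sum_{n\geq1}w(C_n)\frac{t^n}n=\frac1{4R}-\frac14+\frac B2+\frac14\log\frac{R^3(1-2t)(1+t)^2}{\bar B^2(t+\bar B)^4}.$$
\end{Proposition}

\begin{proof}
Since $w(C_n)$ does not depend on $N$, we fix $n$ and let $N\to\infty$. By Proposition~\ref{resolvent},
\begin{equation}\label{trM}
\sum_{n\geq1}\tr(M^n)\frac{t^n}n\equiv-N\log\bar B-\log(t+\bar B)+\log R+\log(1+t)\pmod{t^{N+1}}.
\end{equation}

It remains to compute the integral $J_n$ in $\Phi(s,\dots,s)$. Put $y=1/((1+a)(1+b))$. The operator $T_0s$ has trace $y$ and determinant $-y$. So $\tr((T_0s)^n)=p_n(y)$, where
$$\sum_{n\geq1}p_n(y)\frac{t^n}n=-\log(1-qy).$$
The variety $\mathcal L$ is the zero locus, in the Grassmannian of lines, of a section of a bundle with Chern roots $2a$, $a+b$, $2b$. The integral of a class $F$ over the Grassmannian is the coefficient of $(ab)^{N-1}$ in $-\frac12(a-b)^2F$. With $g(h)=\frac12(1+h)^{-n-1}$, we get
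$$J_n=\frac12\Res_{a=0}\Res_{b=0}\ \omega(a)\omega(b)\,\frac{a+b}{1+a+b}\,\frac{(a-b)^2}{(a-b)^2-1}\,\varphi(a,b),$$
$$\varphi(a,b)=\frac{p_n(y)}{1+a+b}+\frac{g(a)-g(b)}{a-b}.$$
We replace the residue at $b=0$ by minus the sum of the other residues. For large $N$ there is no pole at $b=-1$. The remaining poles contribute as follows.

\emph{The pole $b=\infty$.} Here $\varphi=-g(a)/b+O(b^{-2})$. The contribution is $-\frac12\br g=-2^n/4$.

\emph{The pole $b=-\frac12$.} The contribution is
$$\frac14\Res_{a=0}\Big(\frac{1+a}a\Big)^N\frac a{a+3/2}\,\varphi\big(a,-\tfrac12\big)=-\frac{2^n}4+\frac{p_n(4)}8+O(3^{-N}).$$
The three terms come from $a=\infty$, $a=-\frac12$ and $a=-\frac32$.

\emph{The poles $b=a\pm1$.} Write $\{a,b\}=\{z-1,z\}$. Then $p_n(y)=z^{-n}+(-1)^n(1+z)^{-n}$. The contribution is $\frac14(\Res_{z=0}-\Res_{z=1})$ applied to
$$\Big(\frac{z+1}{z-1}\Big)^N\frac{z-1}{(2z+1)(1+z)^n}\Big(\frac{(-1)^n}z+\frac1{1+z}\Big).$$
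The only other pole of this form is $z=-\frac12$. So the contribution is $-(-1)^n/2+O(3^{-N})$.

\emph{The double pole $b=-1-a$.} Here $y=-1/(a(1+a))$ and $\partial y/\partial b=y/a$. The function
$$\omega(a)\omega(b)(a+b)\frac{(a-b)^2}{(a-b)^2-1}$$
takes the value $-1$, and its logarithmic derivative in $b$ is $(N-\frac12)y-1$. The contribution is therefore
$$\frac12\Res_{a=0}\Big(\big(N-\tfrac12\big)y\,p_n(y)-p_n(y)+\frac{y\,p_n'(y)}a+\frac{g(a)-g(-1-a)}{1+2a}\Big).$$
The last summand gives $2^n/4$. For the others we use
$$\Res_{a=0}y^k=-\binom{2k-2}{k-1},\qquad\Res_{a=0}\frac{y^k}a=\frac12\binom{2k}k\qquad(k\geq1),$$
together with the standard series
$$\sum_{k\geq1}\binom{2k}k\frac{q^k}k=-2\log\bar B,\qquad\sum_{k\geq1}\binom{2k-2}{k-1}\frac{q^k}k=B,\qquad\sum_{k\geq0}\binom{2k}kq^k=\frac1R.$$
They give $n[t^n]\big((N-\frac12)\log\bar B+\frac B2+\frac1{4R}\big)$.

We add these contributions to \eqref{trM}. The multiples of $N$ cancel, and $\sum p_n(4)t^n/n=-2\log R$. By Proposition~\ref{trace}, there is a number $\kappa_N$, independent of $n$, such that
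$$w(C_n)=n[t^n]\Big(\frac1{4R}+\frac B2+\frac14\log\frac{R^3(1-2t)}{\bar B^2(t+\bar B)^4}\Big)+(-1)^{n-1}\kappa_N+O(3^{-N}).$$
For $n=1$ this reads $0=-\frac12+\kappa_N+O(3^{-N})$. Thus $\kappa_N\to\frac12$, which accounts for the term $\frac12\log(1+t)$.
\end{proof}

We can now assemble the proof of the main result.

\begin{proof}[Proof of Theorem~\ref{main}]
(a) Removing $j-1$ edges cuts a path into $j$ paths. By Theorem~\ref{dual} and Proposition~\ref{resolvent}, the generating function is
$$\sum_{j\geq1}(-1)^{j-1}B^j=\frac B{1+B}=\frac{1-R}{3-R}.$$

(b) Removing $j\geq1$ edges cuts $C_n$ into $j$ paths, and these subgraphs contribute $(-1)^j\frac nj[t^n]B^j$ in total. Hence
$$\mld(C_n)=w(C_n)-n[t^n]\log(1+B),$$
and Proposition~\ref{cycle} gives the formula.

(c) Take the least admissible $N$ and choose a root $r$. For $F\subset E$, let $C$ be the component of $r$ in $([n],F)$. Define $\mu_F\in A$ by
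$$\br{g\mu_F}=\Big\langle g(h_r)\prod_{v\in C\setminus r}s(h_v)\Big\rangle_C\qquad(g\in A),$$
and put
$$\mu(G)=\sum_{F\subset E}(-1)^{|E\setminus F|}\mu_F\prod_{C'\neq C}w(C').$$
Let $m(G)\in\QQ$ be the part of this sum in which $r$ is isolated. An isolated vertex has $w=1$, whereas $\br s=2$. So Theorem~\ref{dual} says that $\mld(G)=\br{s\mu(G)}-m(G)$.

By Lemma~\ref{glue}, both $\mu$ and $m$ are multiplicative when rooted graphs are glued at the root. We may therefore assume that $r$ lies in a single block, which is an edge or a cycle. Let $v_2,\dots,v_k$ be the other vertices of this block, let $G_i$ be the rooted cactus attached at $v_i$, and put $f_i=s\mu(G_i)$.

If the block is an edge, then $\mu(G)=Tf_2-\mld(G_2)$ and $m(G)=-\mld(G_2)$. For a tree $G$, with subtrees $G_c$ rooted at the children of $r$, this gives
\begin{equation}\label{tree}
\mu(G)=\prod_c\Big(T\big(s\mu(G_c)\big)-\mld(G_c)\Big),\qquad\mld(G)=\br{s\mu(G)}-\prod_c\big(-\mld(G_c)\big).
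\end{equation}
The operator $T$ is explicit: by Theorem~\ref{delcon},
$$(Tf)(h)=\Res_{z=0}\frac{f(z)\,\omega(z)\,\mathrm dz}{1+h+z}-\frac{f(h)}{1+2h}.$$

If the block is a cycle, the sets $F$ containing all of it contribute the element of $A$ dual to $g\mapsto\tau(g,f_2,\dots,f_k)$. This is computed by Proposition~\ref{trace}. Any other $F$ cuts the cycle into arcs, and each cut carries a sign $-1$. An arc $v_i,\dots,v_j$ not containing $r$ contributes $\br{f_iT\cdots Tf_j}$ if $i<j$, and $\mld(G_i)$ if $i=j$. The arc $v_j,\dots,v_k,r,v_2,\dots,v_i$ contributes the product $(Tf_2\cdots Tf_i)(Tf_k\cdots Tf_j)$, where an empty factor is $1$. The number $m(G)$ collects the terms in which this arc is $r$ alone. There are $O(k^2)$ choices for the arc through $r$, and the sum over subdivisions of the remaining interval is computed by recursion on its last arc.

Every step is linear algebra in $A$, or arithmetic with polynomials in $a,b$ truncated in degree $O(N)$. Since $N=O(n)$, the total number of operations is polynomial in $n$.
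\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} N. A'Campo, \emph{La fonction z\^eta d'une monodromie}, Comment. Math. Helv. 50 (1975), 233--248.

\bibitem{Aluffi99} P. Aluffi, \emph{Differential forms with logarithmic poles and Chern--Schwartz--MacPherson classes of singular varieties}, C. R. Acad. Sci. Paris S\'er. I Math. 329 (1999), 619--624.

\bibitem{Aluffi11} P. Aluffi, \emph{Chern classes of graph hypersurfaces and deletion-contraction}, arXiv:1106.1447.

\bibitem{AM} P. Aluffi and L. C. Mihalcea, \emph{Chern--Schwartz--MacPherson classes for Schubert cells in flag manifolds}, Compos. Math. 152 (2016), 2603--2625.

\bibitem{M2} C. Am\'endola, L. D. Garc\'ia Puente, R. Homs, O. Kuznetsova and H. J. Motwani, \emph{Computing maximum likelihood estimates for Gaussian graphical models with Macaulay2}, J. Softw. Algebra Geom. 12 (2022), 1--10.

\bibitem{Anderson} T. W. Anderson, \emph{Asymptotically efficient estimation of covariance matrices with linear structure}, Ann. Statist. 1 (1973), 135--141.

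\bibitem{CHKS} F. Catanese, S. Ho\c sten, A. Khetan and B. Sturmfels, \emph{The maximum likelihood degree}, Amer. J. Math. 128 (2006), 671--697.

\bibitem{CDR} S. Chaudhuri, M. Drton and T. S. Richardson, \emph{Estimation of a covariance matrix with zeros}, Biometrika 94 (2007), 199--216.

\bibitem{CMR} J. I. Coons, O. Marigliano and M. Ruddy, \emph{Maximum likelihood degree of the two-dimensional linear Gaussian covariance model}, Algebr. Stat. 11 (2020), 107--123.

\bibitem{CW} D. R. Cox and N. Wermuth, \emph{Linear dependencies represented by chain graphs}, Statist. Sci. 8 (1993), 204--218.

\bibitem{DGS} S. Di Rocco, L. Gustafsson and L. Schaffler, \emph{Gaussian likelihood geometry of projective varieties}, arXiv:2208.12560.

\bibitem{DR04} M. Drton and T. S. Richardson, \emph{Multimodality of the likelihood in the bivariate seemingly unrelated regressions model}, Biometrika 91 (2004), 383--392.

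\bibitem{DR08} M. Drton and T. S. Richardson, \emph{Graphical methods for efficient likelihood inference in Gaussian covariance models}, J. Mach. Learn. Res. 9 (2008), 893--914.

\bibitem{LSS} L. Lov\'asz, M. Saks and A. Schrijver, \emph{Orthogonal representations and connectivity of graphs}, Linear Algebra Appl. 114/115 (1989), 439--454.

\bibitem{Mac} R. D. MacPherson, \emph{Chern classes for singular algebraic varieties}, Ann. of Math. 100 (1974), 423--432.

\bibitem{Naz} M. Nazarov, \emph{Young's orthogonal form for Brauer's centralizer algebra}, J. Algebra 182 (1996), 664--693.

\bibitem{PP} A. Parusi\'nski and P. Pragacz, \emph{Characteristic classes of hypersurfaces and characteristic cycles}, J. Algebraic Geom. 10 (2001), 63--79.

\bibitem{STZ} B. Sturmfels, S. Timme and P. Zwiernik, \emph{Estimating linear covariance models with numerical nonlinear algebra}, Algebr. Stat. 11 (2020), 31--52.

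\bibitem{Verdier} J.-L. Verdier, \emph{Sp\'ecialisation des classes de Chern}, Ast\'erisque 82--83 (1981), 149--159.

\end{thebibliography}

\end{document}
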